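\documentclass{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hr}{\hookrightarrow}

\begin{document}
\title[The failure of Milutin's theorem]{The failure of Milutin's theorem for weakly compact subsets of Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Milutin's theorem, each separable $C(K)$ space is isomorphic to $C(L)$ for some zero-dimensional compact space $L$. We show that this is false for Eberlein compacta and for linearly ordered compacta, and that familiar spaces are counterexamples. The following statements are proved in ZFC.
\begin{enumerate}
\item[(a)] Let $B$ be the unit ball of a Hilbert space of density at least $\aleph_\omega$, with the weak topology. There is no zero-dimensional compact $L$ such that each of $C(B)$ and $C(L)$ embeds isomorphically in the other.
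\item[(b)] For $1\le n\le\omega$ there is an $n$-dimensional, first countable, weakly compact subset $K_n$ of a Hilbert space such that every compact $L$ with $C(L)$ isomorphic to $C(K_n)$ contains a copy of $[0,1]^n$.
\item[(c)] If $K$ is $[0,1]^{\omega_1}$ with the lexicographic order topology, then $C(K)$ is not isomorphic to $C(L)$ for any zero-dimensional compact $L$.
\end{enumerate}
These results extend to spaces of vector-valued functions, and hence to the spaces of compact operators $\mathcal K(l_p,C(K,l_q))$, $1<p,q<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, Banach spaces are real and compact spaces are Hausdorff. The continuous functions from a compact space $K$ into a Banach space $X$, with the supremum norm, form the space $C(K,X)$, shortened to $C(K)$ when $X=\mathbb R$. The symbols $X\sim Y$ and $X\hr Y$ mean that $X$ is isomorphic to $Y$, respectively to a subspace of $Y$, and $\mathcal K(X,Y)$ stands for the compact operators from $X$ into $Y$. We let $B_\Gamma$ be the closed unit ball of $l_2(\Gamma)$ with its weak topology. An Eberlein compactum is a space homeomorphic to a weakly compact subset of a Banach space. Dimension means covering dimension.

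Alspach and Galego \cite{AG} classify the spaces $\mathcal K(C([1,\lambda],l_p),C([1,\xi],l_q))$ by writing them in the form $C([1,\xi],X)$ and finding out how much of the compact space $[1,\xi]$ an isomorphism retains. Their work belongs to the program, begun by Bessaga and Pe\l czy\'nski \cite{BP}, of classifying the spaces $C(K)$ and $C(K,X)$; see \cite{C,Kor,KKM} for recent contributions. Ordinal intervals are zero-dimensional. In the metrizable case, restricting attention to zero-dimensional compacta loses nothing. Indeed, by Milutin's theorem \cite{M}, every compact metric space $K$ satisfies
$$C(K)\sim C(L)\quad\text{for some zero-dimensional compact space } L, \eqno(1)$$
and then $C(K,X)\sim C(L,X)$ for all $X$. Thus one of the first things to decide about a class of compacta is whether its members satisfy (1).

For arbitrary compacta this old question (see \cite{S}) was answered negatively by Koszmider \cite{K} and Plebanek \cite{P1}, who built $C(K)$ spaces with few operators. Avil\'es and Koszmider \cite{AKo} later obtained a Radon--Nikod\'ym compactum failing (1). Assuming $\diamondsuit$, G\l odkowski \cite{G} constructed $C(K)$ spaces with few operators which determine the dimension of $K$. All these examples come from special transfinite constructions, and none is an Eberlein compactum.

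For Eberlein compacta, that is, for weakly compactly generated $C(K)$ spaces, the question has, to our knowledge, remained open; see \cite{AA,AK,AKo} for background. There was evidence for a positive answer. Argyros and Arvanitakis \cite{AA} proved that for every Eberlein compactum $K$, the space $C(K)$ is complemented in $C(L)$ for some zero-dimensional Eberlein compactum $L$. In the metrizable case, this is the main step in the proof of Milutin's theorem.

Our purpose is to show that the answer is negative, and that the unit ball of a large Hilbert space is already a counterexample. The main result, Theorem \ref{ball}, says that if $|\Gamma|\ge\aleph_\omega$ and $L$ is zero-dimensional, then
$$C(B_\Gamma)\hr C(L)\ \Longrightarrow\ C(L)\not\hr C(B_\Gamma). \eqno(2)$$
Moreover, isomorphisms can detect every value of the dimension. Theorem \ref{tree} provides, for $1\le n\le\omega$, an $n$-dimensional Eberlein compactum $K_n$ of weight $2^{\aleph_0}$ such that, for every compact $L$,
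$$C(L)\sim C(K_n)\ \Longrightarrow\ L\text{ contains a homeomorphic copy of }[0,1]^n. \eqno(3)$$

Section \ref{operators} contains the two lemmas behind (2). They concern the measures $\mu_x$, $x\in B_\Gamma$, which represent an operator from $C(L)$ into $C(B_\Gamma)$. The first produces a closed set which no $\mu_x$ with $\|x\|<1$ charges. The second shows that such a set receives little mass even when $\|x\|=1$. Free sets supply the independence needed for the second lemma. Avil\'es and Marciszewski \cite{AM} used free sets, with the same threshold $\aleph_\omega$, in their work on extension operators on balls and on spaces of finite sets.

Section \ref{atoms} prepares (3) by a different method. An isomorphism which changes the local topology has to spread point masses into atomless measures. We show that, for certain nonmetrizable compacta, it cannot do so at many successive metrizable quotients. The treatment of atoms there is modelled on the analysis of supports in $C_p$-theory, as in Pestov's theorem on dimension \cite{Pe}. Atoms of representing measures are also central in \cite{P2}.

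In section \ref{classification} we prove (2) and (3), and show that the lexicographic cube $[0,1]^{\omega_1}$ fails (1) (Theorem \ref{lex}). The proofs are given for vector-valued functions, so they apply to spaces of compact operators (Corollary \ref{compact}).

\section{Preliminaries}

Here we fix notation for measures and elementary submodels, and record three known facts.

We identify $C(K,X)^*$ with the space $M(K,X^*)$ of regular $X^*$-valued Borel measures of finite variation, and $C(K)^*$ with $M(K)$. The variation of $\mu$ is $|\mu|$, and $\mu=\mu_a+\mu_c$ is the decomposition of $\mu$ into its purely atomic and atomless parts.

\begin{lemma}\label{DP}
Let $H,H'$ be compact metric spaces, $m$ a finite positive Borel measure on $H'$, $X^*$ a separable dual space and $R:L_1(m)\to M(H,X^*)$ a bounded operator. If $\rho_n\to0$ weakly in $L_1(m)$, then $\|(R\rho_n)_a\|\to0$.
\end{lemma}

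\begin{proof}
The operator $\rho\mapsto(R\rho)_a$ has separable range in $l_1(H,X^*)$. So it maps into a countable $l_1$-sum of copies of $X^*$, which is a separable dual space. By the Dunford--Pettis theorems \cite[Chapter III]{DU}, it is representable and takes weakly null sequences to norm null ones.
\end{proof}

In each argument below, a \emph{model} is an elementary submodel of $H(\theta)$, for a fixed large regular $\theta$, which has as elements the finitely many objects fixed beforehand: the spaces with their defining structure, the operators, and so on. We use only the following properties, for which see \cite{Do}. Sets definable from elements of a model $M$ belong to $M$, and countable elements of $M$ are subsets of $M$. If $\omega_1\subset M$, then elements of $M$ of cardinality $\aleph_1$ are subsets of $M$, and every uncountable element of $M$ meets $M$ in an uncountable set.

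If $M$ is a countable model and $K\in M$ is compact, let $\pi_M:K\to K_M$ be the quotient map which identifies the points not separated by $C(K)\cap M$. The space $K_M$ is compact and metrizable, and we regard $C(K_M,X)$ as a subspace of $C(K,X)$. For $M\subset M'$ there is a natural surjection $K_{M'}\to K_M$.

\begin{lemma}\label{models}
Let $K,L$ be compact, $X,Y$ separable and $M$ a countable model.
\begin{enumerate}
\item[(a)] If $\mathcal G\in M$ is a subset of $C(K)$ separating points, then $\pi_M(x)=\pi_M(x')$ if and only if $f(x)=f(x')$ for all $f\in\mathcal G\cap M$.
\item[(b)] An isomorphism $T\in M$ of $C(K,X)$ onto $C(L,Y)$ maps $C(K_M,X)$ onto $C(L_M,Y)$.
\item[(c)] If $L$ is zero-dimensional, so is $L_M$.
\item[(d)] If $L$ is an Eberlein compactum, then $L_M$ is homeomorphic to a subset of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Stone--Weierstrass theorem and elementarity, each element of $C(K)\cap M$ is a limit of polynomials in elements of $\mathcal G\cap M$. This gives (a). In the same way, $C(K_M,X)$ is the closure of $C(K,X)\cap M$, which gives (b). For (c), apply (a) to the indicators of clopen sets.

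For (d), use the Amir--Lindenstrauss theorem \cite{AL} inside $M$ to regard $L$ as a pointwise compact subset of some $c_0(\Delta)$. By (a), $L_M$ is homeomorphic to $\{y1_{\Delta\cap M}:y\in L\}$. On any finite subset of $\Delta\cap M$, a point $y\in L$ can be approximated by points of $L\cap M$. These have countable supports, so they vanish outside $M$. Hence $y1_{\Delta\cap M}\in L$.
\end{proof}

The last fact is a case of Kuratowski's free set theorem \cite{Ku}.

\begin{lemma}\label{free}
Suppose that $|\Delta|\ge\aleph_\omega$ and that $\Phi$ assigns to each finite subset of $\Delta$ a set of cardinality at most $\aleph_2$. For every $r\in\mathbb N$ there is $E\subset\Delta$ with $|E|=r$ and $\alpha\notin\Phi(E\setminus\{\alpha\})$ for all $\alpha\in E$.
\end{lemma}

\begin{proof}
Take disjoint sets $A_1,\dots,A_r\subset\Delta$ with $|A_i|=\aleph_{i+2}$. Choose $\alpha_r,\dots,\alpha_1$ in this order, with $\alpha_i\in A_i$ outside all the sets $\Phi(\{a_1,\dots,a_{i-1},\alpha_{i+1},\dots,\alpha_r\})$, where $a_j\in A_j$. The union of these sets has cardinality at most $\aleph_{i+1}$.
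\end{proof}

\section{On the operators from $C(L)$ into $C(B_\Gamma,X)$ spaces}\label{operators}

In this section $L$ is compact, $X$ is separable and $S:C(L)\to C(B_\Gamma,X)$ is an operator with $\|S\|\le d$. For $x\in B_\Gamma$ and $x^*\in X^*$ with $\|x^*\|\le1$, define $\mu_{x,x^*}\in M(L)$ by
$$\int g\,d\mu_{x,x^*}=x^*\big((Sg)(x)\big).$$
Then $\|\mu_{x,x^*}\|\le d$. For clopen $V\subset L$ we put $f_V=S1_V$, so that $\mu_{x,x^*}(V)=x^*(f_V(x))$.

A function $f$ on $B_\Gamma$ is \emph{determined by} a set $N\subset\Gamma$ if $f(x)=f(x1_N)$ for all $x$. Fix a countable dense subset of $X$. By a \emph{polynomial} we mean a polynomial in finitely many real variables with coefficients in this set, so there are only countably many polynomials. By the Stone--Weierstrass theorem, each $f\in C(B_\Gamma,X)$ is a uniform limit of polynomials in the coordinates. In particular, $f$ is determined by a countable set. If $f$ is determined by $N$, only coordinates from $N$ are needed in the approximation. For a finite tuple $D=(\gamma_1,\dots,\gamma_k)$ of distinct elements of $\Gamma$, we write $x_D=(x(\gamma_1),\dots,x(\gamma_k))$, and we also use $D$ for the set of its entries.

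The first lemma exploits the fact that a vector of norm less than one leaves room in the ball for many copies of a small part of itself.

\begin{lemma}\label{saturation}
Let $M_1\subset M_2\subset\cdots$ be models with $\omega_1\subset M_1$, and let $M_\infty$ be their union. Let $P\in M_\infty$ be a clopen subset of $L$ and $\mathcal U\in M_\infty$ a point-countable family of clopen subsets of $L$. Suppose that some $y\in P$ lies, for every $k$, in a member of $(\mathcal U\cap M_\infty)\setminus M_k$. Then there is a decreasing sequence $(W_l)$ of finite intersections of members of $\mathcal U$ such that $F=P\cap\bigcap_lW_l$ is nonempty and
$$\mu_{x,x^*}(F)=0\quad\text{whenever }\|x\|<1\text{ and }\|x^*\|\le1.$$
\end{lemma}

\begin{proof}
By compactness and Zorn's lemma, the family of members of $\mathcal U\cap M_\infty$ containing $y$ extends to a family $\mathcal C\subset\mathcal U\cap M_\infty$ which is maximal subject to
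$$F:=P\cap\textstyle\bigcap\mathcal C\ne\emptyset.$$
This family is countable, since $\mathcal U$ is point-countable. By maximality,
$$U\cap F=\emptyset\quad\text{for all }U\in(\mathcal U\cap M_\infty)\setminus\mathcal C. \eqno(4)$$
Enumerate $\mathcal C$, let $W_l$ be the intersection of its first $l$ members and put $V_l=P\cap W_l$. As $V_l\in M_\infty$, there is a countable set $N\subset\Gamma\cap M_\infty$ which determines all the functions $f_{V_l}$.

Suppose that $\|x\|<1$, $\|x^*\|\le1$ and $a=|\mu_{x,x^*}(F)|>0$. Since $\mu_{x,x^*}(F)=\lim_lx^*(f_{V_l}(x))$, we may assume that $x=x1_N$. Fix an integer $m>2d/a$. Then choose $M=M_k$ so large that $P,\mathcal U\in M$ and
$$\|x\|^2+m\,\|x1_{N\setminus M}\|^2\le1. \eqno(5)$$
By the hypothesis on $y$, there is $U\in\mathcal C\setminus M$.

We shall construct pairwise disjoint clopen sets $V^1,\dots,V^m\in M$ which miss $F$, pairwise disjoint finite sets $D^1,\dots,D^m\subset\Gamma\setminus N$, and vectors $z^i$ supported by $D^i$ with $\|z^i\|\le\|x1_{N\setminus M}\|$, such that
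$$|x^*(f_{V^i}(z))|>a/2\quad\text{if }z\in B_\Gamma,\ z=x\text{ on }N\cap M\text{ and }z=z^i\text{ on }D^i. \eqno(6)$$
This will finish the proof. Indeed, $z=x1_{N\cap M}+z^1+\dots+z^m$ lies in $B_\Gamma$ by (5), and (6) gives $\|\mu_{z,x^*}\|>ma/2>d$, a contradiction.

Assume that the objects with index less than $i$ have been chosen. Take $V=V_l$ with $l$ so large that $V\subset U$, $V$ misses $V^1,\dots,V^{i-1}$, and $|x^*(f_V(x))|>3a/4$. Fix a rational $\epsilon\in(0,a/8)$. There are a polynomial $\phi$ and finite tuples $R\subset N\cap M$ and $D\subset N\setminus M$ such that
$$\|f_V(z)-\phi(z_R,z_D)\|\le\epsilon\quad\text{for all }z\in B_\Gamma.$$
Let $\Theta$ be the set of triples $(U',V',D')$ such that $U'\in\mathcal U$, $V'$ is a clopen subset of $U'$ missing $V^1,\dots,V^{i-1}$, $D'$ is a tuple of distinct elements of $\Gamma$ of the same length as $D$, and
$$\|f_{V'}(z)-\phi(z_R,z_{D'})\|\le\epsilon\quad\text{for all }z\in B_\Gamma.$$
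All parameters in this definition belong to $M$, so $\Theta\in M$. Also $(U,V,D)\in\Theta$.

Call two triples \emph{apart} if their first entries are different and their third entries are disjoint. Choose in $M$ a maximal set $\Theta_0\subset\Theta$ of triples which are pairwise apart. If $\Theta_0$ were countable, it would be a subset of $M$. Since $U\notin M$ and $D\cap M=\emptyset$, the triple $(U,V,D)$ would then be apart from all its members, contrary to maximality. So $\Theta_0$ is uncountable, and hence so is $\Theta_0\cap M$.

Consequently there is $(U',V',D')\in\Theta_0\cap M$ such that $U'\notin\mathcal C$ and $D'$ misses the countable set $N\cup D^1\cup\dots\cup D^{i-1}$. Put $V^i=V'$ and $D^i=D'$, and let $z^i$ be the vector supported by $D'$ with $z^i_{D'}=x_D$. By (4), $V^i$ misses $F$. For $z$ as in (6), both $f_{V^i}(z)$ and $f_V(x)$ are within $\epsilon$ of $\phi(x_R,x_D)$. This proves (6).
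\end{proof}

For clopen sets $P_1,\dots,P_n\subset L$ and $J\subset[n]=\{1,\dots,n\}$, write $P_J=\bigcap_{j\in J}P_j$.

\begin{lemma}\label{persistence}
Let $P_1,\dots,P_n$ be clopen sets, $(W_l)$ a decreasing sequence of clopen sets and $F=P_{[n]}\cap\bigcap_lW_l$. Let $x\in B_\Gamma$, $\|x^*\|\le1$ and $\xi_1,\dots,\xi_n\in\Gamma$. Suppose that
\begin{enumerate}
\item[(a)] $x(\xi_j)\ne0$ for every $j$;
\item[(b)] $f_{P_J\cap W_l}$ is determined by $\Gamma\setminus\{\xi_j\}$ for all $l$, all $J$ and all $j\in[n]\setminus J$;
\item[(c)] $\mu_{z,x^*}(F)=0$ whenever $\|z\|<1$.
\end{enumerate}
Then $|\mu_{x,x^*}(F)|\le2d/\sqrt n$.
\end{lemma}

\begin{proof}
Write $\mu_z=\mu_{z,x^*}$ and $a=|\mu_x(F)|$. Fix $\epsilon>0$ and choose $l_0$ such that $|\mu_x(P_{[n]}\cap W_l)|>a-\epsilon$ for all $l\ge l_0$.

We define vectors $h_j$ and integers $l_j$ for $j=1,\dots,n$. Given $l_{j-1}$, put $h_j=-\delta_jx(\xi_j)e_{\xi_j}$, where $\delta_j\in(0,1/n)$ is so small that
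$$|\mu_{x+h_j}(P_{[n]}\cap W_{l_{j-1}})|>a-\epsilon.$$
This is possible because $z\mapsto\mu_z(V)$ is continuous when $V$ is clopen. By (a), $\|x+h_j\|<1$. So (c) provides $l_j>l_{j-1}$ with $|\mu_{x+h_j}(P_{[n]}\cap W_{l_j})|<\epsilon$. The sets $G_j=W_{l_{j-1}}\setminus W_{l_j}$ are pairwise disjoint, and
$$|\mu_{x+h_j}(P_{[n]}\cap G_j)|>a-2\epsilon.$$

For $I\subset[n]$ let $z_I=x+\sum_{i\in I}h_i$, which belongs to $B_\Gamma$. For $j\in I$ let $J(I,j)=([n]\setminus I)\cup\{j\}$. The vectors $z_I$ and $x+h_j$ differ only at the coordinates $\xi_i$ with $i\notin J(I,j)$. By (b), the measures $\mu_{z_I}$ and $\mu_{x+h_j}$ therefore give the same value to $P_{J(I,j)}\cap G_j$. Hence
$$d\ge\sum_{j\in I}|\mu_{z_I}(P_{J(I,j)}\cap G_j)|\ge\sum_{j\in I}\Big(a-2\epsilon-|\mu_{x+h_j}|\big(P_{J(I,j)}\setminus P_{[n]}\big)\Big). \eqno(7)$$

Now choose $I$ at random, including each index independently with probability $t=n^{-1/2}$. Fix $j$ and a point $y\notin P_{[n]}$, say $y\notin P_i$. Then $y\in P_{J(I,j)}$ is possible only if $i\ne j$ and $i\in I$. Conditionally on $j\in I$, this has probability at most $t$. So the conditional expectation of the last term in (7) is at most $td$. Taking expectations in (7), we obtain
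$$d\ge nt\,(a-2\epsilon-td),$$
that is, $a\le2\epsilon+2d/\sqrt n$.
\end{proof}

\section{Atoms of measures and isomorphisms of $C(K,X)$ spaces}\label{atoms}

Throughout this section $X$ and $Y$ are nonzero Banach spaces with separable duals. We fix norm one elements $e\in X$ and $e^*\in X^*$ with $e^*(e)=1$. Three lemmas on compact metric spaces lead to Theorem \ref{thin}.

\begin{lemma}\label{graphs}
Let $H,H'$ be compact metric spaces and let $z\mapsto\lambda_z$ be a weak$^*$ continuous map from $H$ into $M(H',Y^*)$. Then $\{(z,y):\lambda_z(\{y\})\ne0\}$ is covered by countably many compact subsets of $H\times H'$ on each of which the first projection is injective.
\end{lemma}

\begin{proof}
Let $O,O'$ be members of a countable base of $H'$ with $\overline{O'}\subset O$, and let $b\ne0$ belong to a countable dense subset of $Y^*$. Consider the set
$$\big\{(z,y)\in H\times\overline{O'}:\ |\lambda_z-\delta_y\otimes b|(O)\le\|b\|/2\big\}.$$
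It is compact, since the variation on an open set is weak$^*$ lower semicontinuous. If it contained $(z,y)$ and $(z,y')$ with $y\ne y'$, we would get $2\|b\|=|(\delta_y-\delta_{y'})\otimes b|(O)\le\|b\|$. Finally, if $\lambda_z(\{y\})\ne0$, then $(z,y)$ lies in the set obtained from a sufficiently small neighborhood $O$ of $y$ and a vector $b$ sufficiently close to $\lambda_z(\{y\})$.
\end{proof}

We call a subset of $H$ \emph{$H'$-small} if it is covered by countably many compact sets, each homeomorphic to a subset of $H'$.

\begin{lemma}\label{lower}
Let $H,H'$ be compact metric spaces and $T$ an isomorphism of $C(H,X)$ onto $C(H',Y)$. Put $\mu_z=(T^{-1})^*(\delta_z\otimes e^*)$ for $z\in H$. If $G\subset H$ is not $H'$-small, then there are $z,z'\in G$ with
$$\|(\mu_z-\mu_{z'})_c\|\ge1/\|T\|.$$
\end{lemma}

\begin{proof}
Let $\Psi:M(H',Y^*)\to M(H)$ be the adjoint of $f\mapsto T(f\otimes e)$. Then $\|\Psi\|\le\|T\|$ and $\Psi\mu_z=\delta_z$. Consider the pairs $(z,y)$ such that
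$$\mu_z(\{y\})\ne0\quad\text{and}\quad\Psi(\delta_y\otimes b)(\{z\})\ne0\text{ for some }b\in Y^*.$$
Here $b$ can be restricted to a countable dense set. Apply Lemma \ref{graphs} to $z\mapsto\mu_z$ and, with $H$ and $H'$ interchanged, to each map $y\mapsto\Psi(\delta_y\otimes b)$. Intersecting the resulting compact sets, we cover these pairs by countably many compact sets on which both projections are injective. So the set $R$ of their first coordinates is $H'$-small. For $z\notin R$ we have
$$\Psi((\mu_z)_a)(\{z\})=\sum_y\Psi\big(\delta_y\otimes\mu_z(\{y\})\big)(\{z\})=0.$$

Take any $z'\in G$. The set $G\setminus R$ is uncountable, so it contains a point $z\ne z'$ which is not an atom of $\Psi((\mu_{z'})_a)$. Then
$$1=\Psi(\mu_z-\mu_{z'})(\{z\})=\Psi\big((\mu_z-\mu_{z'})_c\big)(\{z\})\le\|T\|\,\|(\mu_z-\mu_{z'})_c\|,$$
as required.
\end{proof}

For the next lemma, let $H_N\to\dots\to H_1$ and $H'_N\to\dots\to H'_1$ be continuous surjections between compact metric spaces. The image on $H_i$, or on $H'_i$, of a measure $\mu$ on $H_N$, or on $H'_N$, is denoted by $\mu^i$.

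\begin{lemma}\label{upper}
Suppose that each map $H_i\to H_{i-1}$ has only countably many fibers with more than one point. Let $T$ be an isomorphism of $C(H_N,X)$ onto $C(H'_N,Y)$ which maps $C(H_i,X)$ onto $C(H'_i,Y)$ for all $i$, with $\|T\|,\|T^{-1}\|\le d$. Let $\eta>0$ and let $\mu_\sigma\in M(H'_N,Y^*)$, $\sigma\in\{0,1\}^N$, satisfy
\begin{enumerate}
\item[(a)] $\mu^i_\sigma=\mu^i_\tau$ if $\sigma|i=\tau|i$;
\item[(b)] $\|(\mu^i_\sigma-\mu^i_\tau)_c\|\ge\eta$ if $\sigma$ and $\tau$ first differ at place $i$.
\end{enumerate}
Then $(N-1)\eta\le2d^2\max_\sigma\|\mu_\sigma\|$.
\end{lemma}

\begin{proof}
Put $m=\sum_\sigma|\mu_\sigma|$. Let $A_i\subset H'_N$ be the preimage of the set of atoms of $m^i$, and let $A_0=H'_N$. Then $A_0\supset A_1\supset\dots\supset A_N$. The set $A_{j-1}\setminus A_j$ is the preimage of a Borel subset of $H'_j$ on which $m^j$ is atomless. On that subset choose a sequence of Borel functions with values $\pm1$ which are orthogonal with respect to $m^j$, and lift them to $A_{j-1}\setminus A_j$. Doing this for all $j$, and taking the value $0$ on $A_N$, we get a bounded orthogonal sequence $(\rho_n)$ in $L_2(m)$. It is weakly null in $L_1(m)$.

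Fix $i$. The measures $(\rho_n1_{A_i}\mu_\sigma)^i$ are purely atomic, so they tend to $0$ in norm by Lemma \ref{DP}. The function $\rho_n(1-1_{A_i})$ is the lift of a function $\rho_{n,i}$ on $H'_i$ which vanishes at the atoms of $m^i$ and has modulus one elsewhere. Since every atom of $\mu^i_\sigma$ is an atom of $m^i$, it follows that
$$\|(\rho_n\mu_\sigma)^i-\rho_{n,i}\,(\mu^i_\sigma)_c\|\to0.$$
Put $\nu_{n,\sigma}=T^*(\rho_n\mu_\sigma)$. By the assumption on $T$, we have $d^{-1}\|\lambda^i\|\le\|(T^*\lambda)^i\|\le d\|\lambda^i\|$ for every $\lambda$. Therefore
$$\|\nu^i_{n,\sigma}-\nu^i_{n,\tau}\|\to0\quad\text{if }\sigma|i=\tau|i, \eqno(8)$$
$$\liminf_n\|\nu^i_{n,\sigma}-\nu^i_{n,\tau}\|\ge\eta/d\quad\text{if $\sigma$ and $\tau$ first differ at place }i. \eqno(9)$$

For $2\le i\le N$, let $Z_i\subset H_{i-1}$ be the countable set of points with more than one preimage in $H_i$, and let $D_i\subset H_i$ be its preimage. The map $H_i\setminus D_i\to H_{i-1}\setminus Z_i$ is a homeomorphism. So every $\nu\in M(H_N,X^*)$ satisfies
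$$\|\nu^i\|-|\nu^i|(D_i)=\|\nu^{i-1}\|-|\nu^{i-1}|(Z_i). \eqno(10)$$
By Lemma \ref{DP}, $|\nu^{i-1}_{n,\sigma}|(Z_i)\to0$. Passing to a subsequence, assume that all the limits $a_i(\sigma)=\lim_n|\nu^i_{n,\sigma}|(D_i)$ exist. Summing (10) over $i$ for $\nu=\nu_{n,\sigma}$ gives
$$\sum_{i=2}^Na_i(\sigma)\le d\,\|\mu_\sigma\|. \eqno(11)$$

By (8), $a_i(\sigma)$ depends only on $\sigma|i$. If $\sigma$ and $\tau$ first differ at place $i\ge2$, apply (10) to $\nu_{n,\sigma}-\nu_{n,\tau}$. The right side tends to $0$ by (8), and then (9) yields $a_i(\sigma)+a_i(\tau)\ge\eta/d$. Thus we can choose the entries of $\sigma$ one at a time so that $a_i(\sigma)\ge\eta/(2d)$ for $2\le i\le N$. Now use (11).
\end{proof}

Let us call a compact space $K$ \emph{thin} if, for all countable models $M\subset M'$, the map $K_{M'}\to K_M$ has only countably many fibers with more than one point.

\begin{theorem}\label{thin}
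Suppose that $K$ is thin, $L$ is compact and $C(K,X)\sim C(L,Y)$. Let $\mathcal F$ be a nonempty family of nonempty subsets of $K$. Then there are $F\in\mathcal F$ and a countable model $M$ with $F\in M$ such that the set
$$G(F,M)=\{z\in K_M:\ F\cap\pi_M^{-1}(z)\text{ contains a member of }\mathcal F\}$$
is $L_M$-small.
\end{theorem}

\begin{proof}
Assume the contrary. Fix an isomorphism $T$ with $\|T\|,\|T^{-1}\|\le d$, an integer $N>2d^4+1$ and any $F_\emptyset\in\mathcal F$.

Suppose that sets $F_\sigma\in\mathcal F$ have been chosen for $\sigma\in\{0,1\}^{i-1}$. Take a countable model $M_i$ which contains these sets and $T$, and includes the earlier models. By Lemma \ref{models}, $T$ maps $C(K_{M_i},X)$ onto $C(L_{M_i},Y)$. Apply Lemma \ref{lower} to this restriction and to $G(F_\sigma,M_i)$. We get points $z_{\sigma0},z_{\sigma1}\in G(F_\sigma,M_i)$ whose measures on $L_{M_i}$ satisfy
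$$\|(\mu_{z_{\sigma0}}-\mu_{z_{\sigma1}})_c\|\ge1/d.$$
For $j=0,1$ choose $F_{\sigma j}\in\mathcal F$ inside $F_\sigma\cap\pi_{M_i}^{-1}(z_{\sigma j})$.

For $\sigma\in\{0,1\}^N$ put $\mu_\sigma=\mu_{z_\sigma}$, so that $\|\mu_\sigma\|\le d$. Since $\emptyset\ne F_\sigma\subset F_{\sigma|i}$, the image of $z_\sigma$ in $K_{M_i}$ is $z_{\sigma|i}$. Hence $\mu^i_\sigma=\mu_{z_{\sigma|i}}$. Lemma \ref{upper}, with $H_i=K_{M_i}$, $H'_i=L_{M_i}$ and $\eta=1/d$, gives $N-1\le2d^4$, a contradiction.
\end{proof}

\section{Dimension and the classification of $C(K,X)$ spaces}\label{classification}

We begin with the main result.

\begin{theorem}\label{ball}
Suppose that $|\Gamma|\ge\aleph_\omega$, that $L$ is a zero-dimensional compact space and that $X$ and $Y$ are nonzero separable Banach spaces. Then
$$C(B_\Gamma)\hr C(L,Y)\ \Longrightarrow\ C(L)\not\hr C(B_\Gamma,X).$$
In particular, $C(B_\Gamma,X)\not\sim C(L,Y)$.
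\end{theorem}

\begin{proof}
Suppose that $T:C(B_\Gamma)\to C(L,Y)$ and $S:C(L)\to C(B_\Gamma,X)$ satisfy
$$\|f\|\le\|Tf\|\le d\|f\|\quad\text{and}\quad\|g\|\le\|Sg\|\le d\|g\|.$$
We use the notation of section \ref{operators} for $S$. Fix integers $n>4d^2$ and $r>2dn$. We may write $\Gamma$ as the disjoint union of $\omega_2$ and a set $\Delta$ with $|\Delta|\ge\aleph_\omega$.

\smallskip
\emph{Step 1. A family of clopen sets.} For $\alpha\in\Delta$, $k\ge1$ and $\gamma<\omega_2$, put
$$w_{\alpha,k,\gamma}(x)=\min\{1,2r\,x(\alpha)^2\}\cdot\min\{1,2^{k+1}x(\gamma)^2\},\qquad g_{\alpha,k,\gamma}=Tw_{\alpha,k,\gamma}.$$
Since $L$ is zero-dimensional, there are clopen sets $U_{\alpha,k,\gamma}$ with
$$\{y:\|g_{\alpha,k,\gamma}(y)\|\ge1/2\}\subset U_{\alpha,k,\gamma}\subset\{y:g_{\alpha,k,\gamma}(y)\ne0\}.$$
For fixed $k$ we have $\sum_{\alpha,\gamma}w_{\alpha,k,\gamma}\le2^{k+2}r$ on $B_\Gamma$. Applying $T$ to finite sums with signs, we get
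$$\sum_{\alpha,\gamma}|y^*(g_{\alpha,k,\gamma}(y))|\le2^{k+2}rd\qquad(y\in L,\ \|y^*\|\le1).$$
Integrate this, and let $y^*$ run through a countable set separating the points of $Y$. It follows that, for every $\mu\in M(L)$,
$$|\mu|(U_{\alpha,k,\gamma})=0\quad\text{for all but countably many triples }(\alpha,k,\gamma). \eqno(12)$$
In particular, each point of $L$ lies in $U_{\alpha,k,\gamma}$ for only countably many triples.

\smallskip
\emph{Step 2. A free set.} For finite $E\subset\Delta$, let $\mathfrak A(E)$ be the algebra of clopen sets generated by all $U_{\alpha,k,\gamma}$ with $\alpha\in E$. Choose $\Gamma(E)\subset\Gamma$, of cardinality at most $\aleph_2$, which determines $f_V$ for every $V\in\mathfrak A(E)$. Let $x$ run through the finitely supported rational vectors of $B_\Gamma$ with support in $\Gamma(E)$, and let $x^*$ run through a countable set of norm one functionals separating the points of $X$. Define $\Phi(E)$ to be the set of $\alpha\in\Delta$ such that $|\mu_{x,x^*}|(U_{\alpha,k,\gamma})>0$ for some such $x,x^*$ and some $k,\gamma$. By (12), $|\Phi(E)|\le\aleph_2$. If $\alpha\notin\Phi(E)$ and $V$ is a clopen subset of some $U_{\alpha,k,\gamma}$, then by continuity
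$$f_V(x)=0\quad\text{for every }x\in B_\Gamma\text{ supported by }\Gamma(E). \eqno(13)$$
From now on $E$ is a fixed set given by Lemma \ref{free}. Thus $|E|=r$ and $\alpha\notin\Phi(E\setminus\{\alpha\})$ for all $\alpha\in E$.

\smallskip
\emph{Step 3. A point lying in many of the sets.} Choose models $M_1\subset M_2\subset\cdots$ of cardinality $\aleph_1$, with $\omega_1\subset M_1$, which contain $E$ and the indexed family $(U_{\alpha,k,\gamma})$. Choose them so that there are ordinals $\beta_k\in(\omega_2\cap M_{k+1})\setminus M_k$. Define $x_0\in B_\Gamma$ by
$$x_0(\alpha)=(2r)^{-1/2}\quad(\alpha\in E),\qquad x_0(\beta_k)=2^{-(k+1)/2}\quad(k\ge1),$$
with all other coordinates zero. By the Hahn--Banach theorem there is $\lambda\in M(L,Y^*)$ with $\|\lambda\|\le1$ and $T^*\lambda=\delta_{x_0}$. For $\alpha\in E$ and $k\ge1$,
$$1=w_{\alpha,k,\beta_k}(x_0)=\int g_{\alpha,k,\beta_k}\,d\lambda\le\frac12+d\,|\lambda|(U_{\alpha,k,\beta_k}).$$
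So the functions $\varphi_k=\sum_{\alpha\in E}1_{U_{\alpha,k,\beta_k}}$, which are bounded by $r$, satisfy $\int\varphi_k\,d|\lambda|\ge r/(2d)>n$. By Fatou's lemma, $\limsup_k\varphi_k(y)>n$ for some $y\in L$. Since $E$ is finite, there are distinct $\alpha_0,\dots,\alpha_n\in E$ and an infinite set $Q\subset\mathbb N$ with
$$y\in U_{\alpha_j,k,\beta_k}\qquad(0\le j\le n,\ k\in Q).$$

\smallskip
\emph{Step 4. The contradiction.} Fix $k_0\in Q$ and put
$$P_j=U_{\alpha_j,k_0,\beta_{k_0}}\quad(1\le j\le n),\qquad\mathcal U=\{U_{\alpha_0,k,\gamma}:k\ge1,\ \gamma<\omega_2\}.$$
For $k\in Q$, the set $U=U_{\alpha_0,k,\beta_k}$ contains $y$ and belongs to $M_{k+1}$. It does not belong to $M_k$. Otherwise $\{\gamma:U_{\alpha_0,k,\gamma}=U\}$ would be a countable element of $M_k$, and we would have $\beta_k\in M_k$. So Lemma \ref{saturation} applies to $P=P_{[n]}$ and $\mathcal U$. It gives a decreasing sequence of sets $W_l\in\mathfrak A(\{\alpha_0\})$ such that $F=P\cap\bigcap_lW_l$ is nonempty and condition (c) of Lemma \ref{persistence} holds for every $x^*$.

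Let $\Omega$ be the weak$^*$ compact unit ball of $X^*$, and regard $C(B_\Gamma,X)$ as a subspace of $C(B_\Gamma\times\Omega)$. Take $y'\in F$. By the Hahn--Banach theorem there is $\nu\in M(B_\Gamma\times\Omega)$ with $\|\nu\|\le1$ and $\int Sg\,d\nu=g(y')$ for all $g\in C(L)$. Taking $g=1_{P\cap W_l}$ and using bounded convergence, we find that $\int\mu_{x,x^*}(F)\,d\nu(x,x^*)=1$. Hence there are $x\in B_\Gamma$ and $x^*\in\Omega$ with
$$|\mu_{x,x^*}(F)|\ge1.$$

Let $1\le j\le n$. For large $l$ we have $f_{P\cap W_l}(x)\ne0$, and $P\cap W_l\subset P_j$. By (13) and the choice of $E$, there is $\xi_j\notin\Gamma(E\setminus\{\alpha_j\})$ with $x(\xi_j)\ne0$. If $j\notin J$, then $P_J\cap W_l\in\mathfrak A(E\setminus\{\alpha_j\})$, so $f_{P_J\cap W_l}$ is determined by $\Gamma\setminus\{\xi_j\}$. All hypotheses of Lemma \ref{persistence} are therefore satisfied, and
$$1\le|\mu_{x,x^*}(F)|\le2d/\sqrt n<1,$$
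which is impossible.
\end{proof}

We turn to examples of smaller weight and prescribed dimension. They are trees of copies of a metric space, obtained by iterating a construction of the Alexandrov duplicate type.

Let $Z$ be an uncountable compact metric space, realized as a norm compact subset of the unit sphere of $l_2$. Let $K(Z)$ be the set of all finite and infinite sequences $x=(x_1,x_2,\dots)$ of elements of $Z$, including the empty one. Define $v(x)\in l_2(Z^{<\omega},l_2)$ by
$$v(x)_s=\begin{cases}2^{-|s|}x_{|s|+1}&\text{if $x$ properly extends $s$,}\\ 0&\text{otherwise,}\end{cases}$$
where $|s|$ is the length of $s$. The map $v$ is injective and bounded. Its range consists of the families $(v_s)$ in the compact product $\prod_s(\{0\}\cup2^{-|s|}Z)$ which satisfy
$$v_{s^\frown t}\ne0\ \Longrightarrow\ v_s=2^{-|s|}t\qquad(s\in Z^{<\omega},\ t\in Z).$$
These conditions are closed. So $v$ identifies $K(Z)$ with a weakly compact subset of a Hilbert space, and we give $K(Z)$ this topology. Its weight is $2^{\aleph_0}$.

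A point $x$ is singled out by the countably many coordinates $v_s$ with $s$ an initial segment of $x$, proper or not. Hence $K(Z)$ is first countable. The clopen sets $\{v_s\ne0\}$ separate any two points except those of the form $s^\frown t$ and $s^\frown t'$. So each component of $K(Z)$ is a point or lies in one of the sets $\{s^\frown t:t\in Z\}$, which are homeomorphic to $Z$. The dimension of a compact space is the supremum of the dimensions of its components, and therefore $\dim K(Z)=\dim Z$.

For $1\le n\le\omega$ we put $K_n=K([0,1]^n)$.

\begin{theorem}\label{tree}
Suppose that $X$ and $Y$ are nonzero Banach spaces with separable duals, that $L$ is compact and that $C(K(Z),X)\sim C(L,Y)$. Then $Z$ is a countable union of compact sets, each homeomorphic to a subset of $L$. In particular,
$$C(K_n,X)\sim C(L,Y)\ \Longrightarrow\ L\text{ contains a homeomorphic copy of }[0,1]^n.$$
\end{theorem}

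\begin{proof}
Write $K=K(Z)$. For $s\in Z^{<\omega}$ let $F_s$ consist of $s$ and all its extensions. Let $M$ be a countable model. By Lemma \ref{models}(a), $\pi_M(x)=\pi_M(x')$ if and only if $v(x)_s=v(x')_s$ for all $s\in Z^{<\omega}\cap M$. If $s\notin M$, then no finite extension of $s$ is in $M$. Hence
$$\pi_M\text{ is constant on }F_s\text{ whenever }s\notin M. \eqno(14)$$

We check that $K$ is thin. Let $M\subset M'$, and suppose that $\pi_M(x)=\pi_M(x')$ but $\pi_{M'}(x)\ne\pi_{M'}(x')$. Then $v(x)_s\ne v(x')_s$ for some $s\in M'\setminus M$, so one of the two points lies in $F_s$. By (14), $\pi_M(x)=\pi_M(s)$. There are only countably many such $s$, as required.

Apply Theorem \ref{thin} to the family of all sets $F_s$. We obtain $s$ and $M$ such that $F_s\in M$, and so $s\in M$, and $G(F_s,M)$ is $L_M$-small. The map $t\mapsto\pi_M(s^\frown t)$ is a homeomorphic embedding of $Z$ into $K_M$. By (14), it takes $Z\setminus M$ into $G(F_s,M)$. Since $Z\cap M$ is countable, $Z$ is $L_M$-small.

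By \cite{AL}, a compact space is an Eberlein compactum exactly when its space of continuous functions is weakly compactly generated. Thus $C(K)$ is weakly compactly generated, and so is $C(K,X)$, because $X$ is separable. The space $C(L)$ is a quotient of $C(L,Y)\sim C(K,X)$, so $L$ is an Eberlein compactum. By Lemma \ref{models}(d), $L_M$ embeds in $L$. This proves the first assertion.

If $Z=[0,1]^n$, then by Baire's theorem one of the compact sets has nonempty interior, and so it contains a copy of $Z$.
\end{proof}

Theorem \ref{thin} also applies to linearly ordered compacta.

\begin{theorem}\label{lex}
Let $K$ be $[0,1]^{\omega_1}$ with the lexicographic order topology. If $X$ and $Y$ are nonzero Banach spaces with separable duals and $L$ is a zero-dimensional compact space, then $C(K,X)\not\sim C(L,Y)$.
\end{theorem}

\begin{proof}
The space $K$ is compact and connected, and the nondecreasing continuous functions from $K$ to $[0,1]$ separate its points. Given a countable model $M$, let $(f_i)$ enumerate those which lie in $M$. By Lemma \ref{models}(a), we may identify $\pi_M$ with the nondecreasing function $\sum_i2^{-i}f_i$. Then $K_M$ is an interval of real numbers, and the maps $K_{M'}\to K_M$ are nondecreasing. Their fibers are disjoint intervals, so $K$ is thin.

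For $\beta<\omega_1$ and $s\in[0,1]^\beta$, let $F_s$ be the set of extensions of $s$ in $K$. It is a nondegenerate closed interval. Let $\mathcal F$ be the family of all these sets. The restriction maps from $K$ onto the lexicographic cubes $[0,1]^\beta$, $\beta<\omega_1$, are continuous and separate points. By the Stone--Weierstrass theorem, each $f\in C(K)$ factors through one of them. Hence, for a countable model $M$, the map $\pi_M$ is constant on $F_s$ whenever $s$ is long enough. It follows that $G(F,M)=\pi_M(F)$ for every $F\in\mathcal F$.

If $F\in M$, then the endpoints of $F$ are separated by a function in $M$, so $\pi_M(F)$ is a nondegenerate interval. By Lemma \ref{models}(c) and Baire's theorem, such an interval is not $L_M$-small. Theorem \ref{thin} now shows that $C(K,X)\not\sim C(L,Y)$.
\end{proof}

For the spaces of compact operators studied in \cite{AG}, with the ordinal interval in the range replaced by other compacta, we obtain the following.

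\begin{corollary}\label{compact}
Let $1<p,q<\infty$.
\begin{enumerate}
\item[(a)] If $|\Gamma|\ge\aleph_\omega$, $1\le\lambda<\omega_1$ and $L$ is a zero-dimensional compact space, then
$$\mathcal K(C([1,\lambda],l_p),C(B_\Gamma,l_q))\not\sim\mathcal K(C([1,\lambda],l_p),C(L,l_q)).$$
\item[(b)] For $1\le m,n\le\omega$,
$$\mathcal K(l_p,C(K_m,l_q))\sim\mathcal K(l_p,C(K_n,l_q))\ \Longleftrightarrow\ m=n.$$
\end{enumerate}
\end{corollary}

\begin{proof}
By the Arzel\`a--Ascoli theorem, $\mathcal K(E,C(K,l_q))$ is isometric to $C(K,\mathcal K(E,l_q))$. For $E=C([1,\lambda],l_p)$ the dual $E^*$ is separable, hence so is $\mathcal K(E,l_q)$, and Theorem \ref{ball} gives (a). The dual of $\mathcal K(l_p,l_q)$ is the projective tensor product of $l_p$ and $l_q^*$, which is separable. So (b) follows from Theorem \ref{tree} and the equality $\dim K_n=\dim[0,1]^n$.
\end{proof}

\begin{remark}
Taking $X=Y=\mathbb R^2$ shows that Theorems \ref{ball}, \ref{tree} and \ref{lex} hold for complex $C(K)$ spaces as well. Theorem \ref{ball} also holds for the unit ball of $l_p(\Gamma)$, $1<p<\infty$, since the Mazur map is a weak homeomorphism between this ball and $B_\Gamma$.
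\end{remark}

The proof of Theorem \ref{ball} needs free sets of every finite size, and the proof of Theorem \ref{tree} needs a nonmeager set of branching points in $Z$. We do not know whether these requirements can be avoided.

\begin{problem}
Does $B_\Gamma$ satisfy {\rm(1)} when $\aleph_1\le|\Gamma|<\aleph_\omega$? Is there, in ZFC, an Eberlein compactum of weight $\aleph_1$ which fails {\rm(1)}?
\end{problem}

\end{document}
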